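\documentclass[aps,pra,preprint,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\begin{document}

\title{Power-law decay of the superfluid order parameter in the
one-dimensional Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster mean-field theory combined with the density matrix renormalization group has been reported to give a superfluid order parameter that stays finite in a long Bose-Hubbard chain. We prove that, in the exact ground state, the averaged order parameter and the condensate density decay at least as a power of the length. This holds for every repulsion and wherever the thermodynamic compressibility $\kappa$ is finite, hence for almost every chemical potential. The exponent is at least an absolute constant divided by $1+\sqrt{t\rho\kappa}$, where $t$ is the hopping and $\rho$ the density. A corresponding bound holds for every state of low energy. The proof rests on Lee-Yang zeros and needs no integrability, small parameter or assumption on correlation functions. It also covers hard-core bosons with nearest-neighbor interaction, where it excludes the reported jump of the order parameter at the density wave transition.
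\end{abstract}

\maketitle

\section{Introduction}

Ultracold bosons in a one-dimensional optical lattice pass from a superfluid to a Mott insulator as the lattice is deepened~\cite{stoferle}. The standard description~\cite{fisher,jaksch} is the Bose-Hubbard Hamiltonian
\begin{equation}
H_\mu=-t\sum_x\bigl(a_{x+1}^\dagger a_x+a_x^\dagger a_{x+1}\bigr)
+\frac U2\sum_x n_x(n_x-1)-\mu N .
\label{eq:bh}
\end{equation}
Here $t>0$, $U>0$, $n_x=a_x^\dagger a_x$ and $N=\sum_x n_x$. We put no cutoff on the occupation numbers.

The phases of this model are usually located by approximate or numerical methods, among them cluster mean-field theory (CMFT)~\cite{mcintosh} and the density matrix renormalization group (DMRG)~\cite{kuhner}. Gaude, Das and Pai~\cite{gdp} joined the two, using DMRG to solve a long cluster whose ends are coupled to a self-consistent field. They found that the order parameter $\psi(x)=\langle a_x\rangle$ levels off at a nonzero value in the superfluid. Luttinger liquid theory predicts a power law instead~\cite{haldane}, and a finite bond dimension is known to break $U(1)$ symmetry artificially~\cite{pillay,vander}. Neither observation is a proof. Nor can a completely general theorem settle the question, because some one-dimensional ground states do break a $U(1)$ symmetry~\cite{wkl,nahum,shimomura}.

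The closest rigorous results use the uncertainty relation. Pitaevskii and Stringari~\cite{ps} excluded long-range order when the static density response is bounded at small momenta. Shastry~\cite{shastry} completed their argument for the Heisenberg antiferromagnet. Momoi~\cite{momoi} needed only a finite uniform susceptibility, but assumed power-law clustering and a finite-dimensional space at each site. These theorems give no power law. Algebraic upper bounds are known at positive temperature in two dimensions~\cite{mcbryan,kt92}, and for solvable ground states such as that of impenetrable bosons~\cite{lenard}. We know of none for the ground state of Eq.~(\ref{eq:bh}) at general coupling.

Here we prove such a bound from a thermodynamic hypothesis alone. Let $-Rp_R(\mu)$ be the ground-state energy on a ring of $R$ sites, and let $p=\lim_R p_R$ be the pressure. Define the compressibility by
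\begin{equation}
\kappa(\mu)=\limsup_{\nu\to0}\frac{p(\mu+\nu)+p(\mu-\nu)-2p(\mu)}{\nu^2}.
\label{eq:kappa}
\end{equation}
Since $p$ is convex, $\kappa$ is finite for almost every $\mu$. Wherever it is finite, the density $\rho=p'(\mu)$ exists, and we set
\begin{equation}
K=1+\sqrt{t\rho\kappa}.
\end{equation}
Our result is that a state of $\ell$ sites with excess energy $\epsilon$ per site has condensate density at most $C(\epsilon+1/\ell)^{c/K}$, where $c>0$ is an absolute constant.

Section~\ref{sec:method} develops the method. Section~\ref{sec:results} applies it to the Bose-Hubbard model and to its hard-core extension. Section~\ref{sec:concl} summarizes what is proved and what remains open.

\section{Pulsed-Field Method}
\label{sec:method}

Let $H^{(L)}$ denote Eq.~(\ref{eq:bh}) on an open chain of $L$ sites. The cluster Hamiltonian of Ref.~\cite{gdp} is
\begin{equation}
H^C=H^{(L)}-t\sum_{x\in\{1,L\}}\bigl[\psi\,(a_x+a_x^\dagger)-\psi^2\bigr].
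\label{eq:cluster}
\end{equation}
The field $\psi\ge0$ minimizes the ground-state energy, so that $\psi=\frac12\langle a_1+a_L\rangle$. The boundary terms change the energy only by an amount of order one. It is therefore enough to show that order costs energy.

We measure this cost on an auxiliary ring of $R\ge3$ sites, with $H=H_\mu$. A symmetry-breaking field of strength $\lambda$ acts in instantaneous pulses, a time $\tau$ apart in imaginary time. Long-range order would make the gain in free energy linear in $\lambda$. We show in five steps that the gain is strictly superlinear on every scale.

\subsection*{Step I: The transfer operator}

With normalized coherent states $|z\rangle$, a pulse with complex sources $u_x,v_x$ is
\begin{equation}
P(u,v)=e^{\sum_xu_xa_x}e^{\sum_xv_xa_x^\dagger}
=\int e^{\sum_x(u_xz_x+v_x\bar z_x)}|z\rangle\langle z|\prod_x\frac{d^2z_x}{\pi}.
\label{eq:pulse}
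\end{equation}
The uniform pulse is $P_\lambda=P(\lambda,\lambda)=e^{R\lambda^2/2}\exp[\lambda\sum_x(a_x+a_x^\dagger)]$. Define
\begin{gather}
\T(u,v)=e^{-\tau H/2}P(u,v)e^{-\tau H/2},\qquad
\Lambda(\lambda)=\|\T(\lambda,\lambda)\|,\nonumber\\
q_R(\lambda,\tau)=R^{-1}\log\Lambda(\lambda)-\tau p_R(\mu).
\end{gather}
We have $e^{-\tau H_\mu/2}=e^{-N}e^{-\tau H_{\mu+2/\tau}/2}$, and $e^{-N}P(u,v)e^{-N}$ is a tensor product of compact one-site operators. Hence $\T$ is compact and $\sup_Rq_R(\lambda,\tau)<\infty$.

The function $q_R$ vanishes at $\lambda=0$ and is even in $\lambda$. It is convex in $\lambda$, because Eq.~(\ref{eq:pulse}) makes $\Lambda$ a supremum of Laplace transforms. Thus it is nondecreasing for $\lambda\ge0$. It is nonincreasing in $\tau$, because $H+Rp_R\ge0$.

Fix $\lambda,\tau>0$, and abbreviate
\begin{equation}
\Lambda=\Lambda(\lambda),\qquad q=q_R(\lambda,\tau),\qquad
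d=q_R(2\lambda,\tau)-2q\ge0 .
\end{equation}
The defect $d$ measures the departure from linearity. Since $P_\lambda^2\le P_{2\lambda}$,
\begin{equation}
\|P_\lambda e^{-\tau H/2}\|^2\le\Lambda(2\lambda)=\Lambda^2e^{R[d-\tau p_R(\mu)]}.
\label{eq:square}
\end{equation}

All matrix elements of $\T(\lambda,\lambda)$ in the occupation basis are positive. Its top eigenvalue $\Lambda$ is therefore simple, with a positive unit eigenvector $\Omega$. Put $\phi=e^{-\tau H/2}\Omega$, so that $e^{-\tau H}P_\lambda\phi=\Lambda\phi$. With $X_x=2\,\mathrm{Re}\,z_x$ and $Y_x=2\,\mathrm{Im}\,z_x$, define a classical expectation
\begin{equation}
\E[F]=\frac1\Lambda\int F(z)\,e^{\lambda\sum_xX_x}|\langle z|\phi\rangle|^2
\prod_x\frac{d^2z_x}{\pi}.
\end{equation}
It is invariant under translations and under $Y\to-Y$. Set
\begin{equation}
\sigma=\lambda\E[X_0],\qquad
G(k)=\sum_x\E[Y_0Y_x]\cos kx\ge0,\qquad k\in\frac{2\pi}R\mathbb Z .
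\end{equation}
We have $\E[e^{-\lambda\sum_xX_x}]=\|\phi\|^2/\Lambda\le e^{-Rq}$, so Jensen's inequality gives
\begin{equation}
\sigma\ge q .
\label{eq:sigma}
\end{equation}

\subsection*{Step II: Lee-Yang zeros}

Consider $J$ pulses with independent sources, labeled by $\alpha=(x,j)$:
\begin{equation}
Z_J(u,v)=\langle0|\T(u^J,v^J)\cdots\T(u^1,v^1)|0\rangle .
\end{equation}
This is an entire power series with nonnegative coefficients. At $u=v=\lambda$ its normalized terms form a probability distribution. Let $Q_\alpha$ be the exponent of $v_\alpha$ minus that of $u_\alpha$, that is, the net number of bosons injected at $\alpha$. Number conservation gives $\sum_\alpha Q_\alpha=0$. For real $f$, the variable $Q_f=\sum_\alpha f_\alpha Q_\alpha$ has cumulant generating function
\begin{equation}
\Phi_f(s)=\log\frac{Z_J(\lambda e^{-sf},\lambda e^{sf})}{Z_J(\lambda,\lambda)} .
\end{equation}

\begin{lemma}\label{lem:ly}
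(a) $\Cov(Q_\alpha,Q_\beta)\le0$ for $\alpha\ne\beta$.

(b) Put $u_\alpha=v_\alpha=s>0$ on any set of labels, and $u_\alpha=v_\alpha=\lambda$ elsewhere. Then $\log Z_J$ is a concave function of $s^2$.

(c) If all $|f_\alpha|\le1$, then $\Var Q_f\le44\max_\pm\Phi_f(\pm\frac14)$.
\end{lemma}

The ideas in this lemma are known. The location of the zeros follows the pattern of Refs.~\cite{leeyang,suzuki,liebsokal,bb}, which has recently been developed for quantum Hamiltonians~\cite{wong,rayudu,wei}. Part (a) is the negative dependence of stable polynomials~\cite{bbl}, and part (b) is in the spirit of Newman's inequalities~\cite{newman}. Part (c) uses a reflection argument of Michelen and Sahasrabudhe~\cite{ms}.

\begin{proof}
Call a polynomial \emph{stable} if it does not vanish when all its variables have positive imaginary part. We use three standard facts.
\begin{enumerate}
\item If $F$ is stable, then $\mathrm{Im}(\partial_iF/F)\le0$ on that domain.
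\item A linear map $\mathcal A$ on polynomials of degree at most $D_i$ in $\xi_i$ sends stable polynomials to stable polynomials or to zero, provided its symbol $\mathcal A\prod_i(\xi_i+\xi_i')^{D_i}$ is stable~\cite[Theorem 1.1]{bb}. Additional variables on which $\mathcal A$ does not act are allowed.
\item For $\theta\ge0$, the polynomial $\sum_k\binom Dke^{-\theta k^2}\xi^k$ has only negative real zeros (Laguerre; see Ref.~\cite{craven}).
\end{enumerate}

Replace each $e^{ua}$ by $(1+ua/M)^M$ and each $e^{va^\dagger}$ by $(1+va^\dagger/M)^M$. This turns $Z_J$ into a polynomial $Z$ whose coefficients increase to those of $Z_J$ as $M\to\infty$. The convergence is locally uniform, so it suffices to prove (a)--(c) for $Z$.

Represent $a_x^\dagger$ by $\xi_x$, $a_x$ by $\partial/\partial\xi_x$, and the vacuum by $1$. Put $y=-v$. Every operation that builds $Z$ preserves stability in $(\xi,u,y)$:
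\begin{itemize}
\item The factor $1-y_\alpha\xi_x/M$ is stable.
\item The map $F\mapsto u_\alpha F\,(u_\alpha^{-1}+\partial_xF/MF)$ preserves stability, because the bracket has negative imaginary part.
\item The exponential of the hopping term replaces $\xi$ by its image under a nonnegative matrix with positive diagonal.
\item The exponential of an on-site term multiplies $\xi_x^k$ by $c_0^ke^{-\theta k^2}$ with $c_0>0$. By fact 3 its symbol is a product of factors $c_i\xi_x+\xi_x'$ with $c_i>0$, so fact 2 applies.
\end{itemize}
The degrees are bounded, so the Trotter formula and Hurwitz's theorem extend this to $e^{-\tau H/2}$. Setting $\xi=0$ shows that $Z$ is stable in $(u,y)$; it is not identically zero because its constant term is $1$. Number conservation gives $Z(u,v)=Z(iu,-iv)$. Hence
\begin{equation}
Z(u,v)\ne0\quad\text{if all }\ \mathrm{Re}\,u_\alpha>0,\ \mathrm{Re}\,v_\alpha>0 .
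\label{eq:ly}
\end{equation}

(a) At a real point where $Z\ne0$, each $\partial_i\log Z$ is real. By fact 1 and continuity, its imaginary part is nonpositive when one coordinate moves into the upper half-plane. All second derivatives of $\log Z$ in $(u,y)$ are therefore nonpositive. For $\alpha\ne\beta$,
\[
\Cov(Q_\alpha,Q_\beta)=\lambda^2(\partial_{u_\alpha}+\partial_{y_\alpha})
(\partial_{u_\beta}+\partial_{y_\beta})\log Z\le0 .
\]

(b) By Eq.~(\ref{eq:ly}), the zeros in $s$ have the form $-s_1+is_2$ with $s_1\ge0$. Each contributes $(1+s_1/s)/\{2[(s+s_1)^2+s_2^2]\}$ to $\partial\log Z/\partial(s^2)$. This is nonincreasing in $s$.

(c) The function $e^{\Phi_f(s)}$ is a finite sum of real exponentials with positive coefficients. By Eq.~(\ref{eq:ly}) it has no zeros for $|\mathrm{Im}\,s|<\pi/2$. Thus $w(s_1,s_2)=\mathrm{Re}\,\Phi_f(s_1+is_2)$ is harmonic in this strip, and $w(s_1,s_2)\le w(s_1,0)$.

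Fix $0<s_0<\pi/4$, and consider $w(s_1,s_2)-w(s_1,2s_0-s_2)$ for $0\le s_2\le s_0$. It is nonnegative at $s_2=0$ and zero at $s_2=s_0$. It tends to zero as $|s_1|\to\infty$, where a single exponential dominates. By the maximum principle it is nonnegative, so $\partial_{s_2}w(s_1,s_0)\le0$. Equivalently, $\mathrm{Im}\,\Phi_f'(s)\ge0$ for $0<\mathrm{Im}\,s<\pi/4$.

It follows that $g(\zeta)=\Phi_f'(\frac14\log\zeta)$ has nonnegative imaginary part in the upper half-plane and is real analytic on $(0,\infty)$. Its Nevanlinna representation gives
\[
g'(\zeta)=c_1+\int_{[0,\infty)}\frac{\chi(d\zeta')}{(\zeta+\zeta')^2},
\]
with $c_1\ge0$ and a positive measure $\chi$. On $(0,\infty)$, therefore, $g'$ is nonincreasing and $\zeta^2g'$ is nondecreasing. This gives $\Phi_f''(s)\ge e^{-4|s|}\Phi_f''(0)$ for real $s$, and
\[
\Phi_f(\tfrac14)+\Phi_f(-\tfrac14)=\int_{-1/4}^{1/4}(\tfrac14-|s|)\Phi_f''(s)\,ds
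\ge\frac{\Var Q_f}{8e}.
\]
Since $16e<44$, part (c) follows.
\end{proof}

We now pass to the stationary ensemble. Vary only the sources of pulse $j$, and let $j\to\infty$ and $J-j\to\infty$ at fixed $R$. Then, locally uniformly in these sources,
\begin{equation}
\frac{Z_J(u,v)}{Z_J(\lambda,\lambda)}\longrightarrow
\frac{\langle\phi|P(u^j,v^j)|\phi\rangle}{\Lambda}.
\label{eq:limit}
\end{equation}
For $u^j=\lambda e^{-f}$ and $v^j=\lambda e^f$, the limit is $\E\exp\{\lambda\sum_x[X_x(\cosh f_x-1)-iY_x\sinh f_x]\}$. Taking two derivatives gives
\begin{equation}
\Cov(Q_{x,j},Q_{x',j})\longrightarrow\sigma\delta_{xx'}-\lambda^2\E[Y_xY_{x'}].
\label{eq:cov}
\end{equation}

\subsection*{Step III: Transverse fluctuations}

The next lemma shows that a small defect forces large transverse fluctuations at nonzero momenta. The only property of the spectrum that enters is the ground-state energy at shifted, spatially uniform chemical potentials.

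\begin{lemma}\label{lem:G}
Let $\Delta=p_R(\mu+\frac1{2\tau})+p_R(\mu-\frac1{2\tau})-2p_R(\mu)$, and let $D_k=p_R(\mu+tk^2/3)-p_R(\mu)$. For $|k|\le1$,
\begin{equation}
\lambda^2G(k)\ge\sigma-44\Bigl(2d+\frac{\tau\Delta}2+\tau D_k\Bigr).
\label{eq:G}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Zero momentum.} Let $f$ be the indicator of pulse $j$. In the limit (\ref{eq:limit}), $e^{\Phi_f(s)}$ becomes $\langle\phi|e^{sN}P_\lambda e^{-sN}|\phi\rangle/\Lambda$. All terms in its occupation-basis expansion are nonnegative, so the Cauchy-Schwarz inequality gives
\[
\langle\phi|e^{sN}P_\lambda e^{-sN}|\phi\rangle
\le\prod_\pm\langle\phi|e^{\pm2sN}P_\lambda|\phi\rangle^{1/2}.
\]
Using $\phi=\Lambda^{-1}e^{-\tau H}P_\lambda\phi$ and Eq.~(\ref{eq:square}),
\[
\langle\phi|e^{2sN}P_\lambda|\phi\rangle
=\Lambda^{-1}\langle P_\lambda\phi|e^{-\tau H_{\mu+2s/\tau}}|P_\lambda\phi\rangle
\le\Lambda\,e^{R[d+\tau p_R(\mu+2s/\tau)-\tau p_R(\mu)]}.
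\]
The limit of $\Phi_f(\pm\frac14)$ is thus at most $R(d+\tau\Delta/2)$. Lemma~\ref{lem:ly}(c) and Eq.~(\ref{eq:cov}) yield
\begin{equation}
\sigma-\lambda^2G(0)\le44(d+\tau\Delta/2).
\label{eq:time}
\end{equation}

\emph{Nonzero momentum.} Now let $f_{x,j}=\cos kx$ or $\sin kx$, the same at every pulse. As in Refs.~\cite{mcbryan,kt92}, we use an imaginary gauge transformation. Put $N_g=\sum_xg_xn_x$ and $S_g=e^{-N_g}e^{-\tau H}e^{N_g}$. Then
\[
Z_J(\lambda e^{-sf},\lambda e^{sf})
=\langle0|P_\lambda S_{sf}P_\lambda\cdots S_{sf}P_\lambda|0\rangle .
\]

Take $s=\pm\frac14$ and $g=2sf$, so that $|g_{x+1}-g_x|\le|k|/2$. The Hermitian part of $e^{-N_g}He^{N_g}$ has hopping amplitudes $t\cosh(g_{x+1}-g_x)$. Since $a_{x+1}^\dagger a_x+a_x^\dagger a_{x+1}\le n_x+n_{x+1}$, it is bounded below by
\[
H-2t[\cosh(k/2)-1]N\ge H-\tfrac13tk^2N .
\]
Hence $\|S_{2sf}\|\le\exp\{\tau R[p_R(\mu)+D_k]\}$.

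Let $J=2m+1$. Each matrix element of $S_{sf}$ is the geometric mean of the corresponding elements of $S_{2sf}$ and $S_0$. By the Cauchy-Schwarz inequality, the amplitude above is at most the geometric mean of the two amplitudes in which $S_{2sf}$ and $S_0$ alternate. Because $S_0|0\rangle=|0\rangle$, each of these is a vacuum expectation of $m$ factors
\[
S_0^{1/2}P_\lambda S_{2sf}P_\lambda S_0^{1/2}
\]
and one factor $\T(\lambda,\lambda)$. By Eq.~(\ref{eq:square}), each of the $m$ factors has norm at most $\Lambda^2e^{R(d+\tau D_k)}$. Also $Z_J(\lambda,\lambda)\ge\langle\Omega|0\rangle^2\Lambda^J$. Therefore
\[
\Phi_f(\pm\tfrac14)\le mR(d+\tau D_k)-2\log\langle\Omega|0\rangle .
\]
By Lemma~\ref{lem:ly}(c), the sum of $\Var Q_f$ over the two choices of $f$ is at most $44JR(d+\tau D_k)+O(1)$ as $J\to\infty$.

On the other hand, $\sum_\alpha Q_\alpha=0$ implies
\[
\Var Q_f=-\frac12\sum_{\alpha\ne\beta}\Cov(Q_\alpha,Q_\beta)(f_\alpha-f_\beta)^2 .
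\]
Every term is nonnegative by Lemma~\ref{lem:ly}(a). Keep only the pairs within a common pulse, add the two choices of $f$, divide by $JR$, and let $J\to\infty$. Equation~(\ref{eq:cov}) gives
\[
\lambda^2[G(0)-G(k)]\le44(d+\tau D_k).
\]
Adding Eq.~(\ref{eq:time}) proves the lemma.
\end{proof}

\subsection*{Step IV: Gain from the fluctuations}

A stronger pulse can profit from these fluctuations, because its direction can be tilted separately in each block of sites.

\begin{lemma}\label{lem:gain}
Let $b\ge4$ be an integer with $R\ge100b$ and $\sigma b\ge1$. If $\lambda^2G(k)\ge\sigma/2$ for all $|k|\le\pi/b$, then
\begin{equation}
q_R(24\lambda,\tau)\ge24q+\frac1{2400\,b}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X_B$ and $Y_B$ be the sums of $X_x$ and $Y_x$ over a block $B$ of $b$ consecutive sites. Put $\Sigma=\sigma b/\lambda^2$. At least $R/b-1$ momenta satisfy $|k|\le\pi/b$, and for each of them $|\sum_{x\in B}e^{ikx}|\ge2b/\pi$. Since $G\ge0$,
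\[
\E[Y_B^2]=\frac1R\sum_k\Bigl|\sum_{x\in B}e^{ikx}\Bigr|^2G(k)
\ge\Bigl(1-\frac bR\Bigr)\frac{2\Sigma}{\pi^2}\ge\frac\Sigma6 .
\]

The series $\langle\phi|P(u,v)|\phi\rangle$ has nonnegative coefficients, so its modulus can only increase when the sources are replaced by their moduli. Apply this with $u=\bar v=\lambda-i\eta$ on $B$. Then use Lemma~\ref{lem:ly}(b) in the limit (\ref{eq:limit}), bounding the concave function by its tangent at $s^2=\lambda^2$:
\[
\E[e^{\eta Y_B}]\le\E\bigl[e^{(\sqrt{\lambda^2+\eta^2}-\lambda)X_B}\bigr]\le e^{\eta^2\Sigma/2}.
\]
Taking $\eta^2\Sigma=4$ and using $\cosh y\ge y^4/24$ gives $\E[Y_B^4]\le12\Sigma^2$. Now choose $\eta$ so that $\eta^2\Sigma=1/48$; then $\eta\le\lambda$. From $\log\cosh y\ge y^2/2-y^4/12$ we obtain
\begin{equation}
\E[\log\cosh\eta Y_B]\ge\frac{\eta^2\Sigma}{12}-(\eta^2\Sigma)^2=\frac3{2304}.
\label{eq:logcosh}
\end{equation}

Place $\lfloor R/b\rfloor$ disjoint blocks on the ring. Set $\lambda'=\sqrt{(24\lambda)^2-\eta^2}$, so that $\lambda'\ge24\lambda-\eta^2/(24\lambda)$. Choose $u=\bar v=\lambda'\mp i\eta$ on each block, with arbitrary signs, and $u=v=\lambda'$ on the remaining sites. All moduli are at most $24\lambda$, so
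\[
\langle\phi|P(u,v)|\phi\rangle\le\langle\phi|P_{24\lambda}|\phi\rangle\le\Lambda(24\lambda).
\]
Averaging over the signs gives
\[
\frac{\Lambda(24\lambda)}{\Lambda}\ge
\E\Bigl[e^{(\lambda'-\lambda)\sum_xX_x}\prod_B\cosh\eta Y_B\Bigr].
\]
Jensen's inequality and Eq.~(\ref{eq:logcosh}) now yield
\[
q_R(24\lambda,\tau)-q\ge23\sigma-\frac{\eta^2\Sigma}{24b}+\frac{0.99}b\cdot\frac3{2304}
=23\sigma+\frac{0.97}{2304\,b}.
\]
The claim follows from Eq.~(\ref{eq:sigma}).
\end{proof}

\subsection*{Step V: Iteration over scales}

Assume from now on that $\kappa(\mu)<\infty$. Since $K^2>t\rho\kappa$, we can choose $\kappa_*>\kappa$ and $\rho_*>\rho$ with $t\rho_*\kappa_*=K^2$. Put
\begin{equation}
A=44\kappa_*,\qquad r=24+10^{-6}/K .
\end{equation}

\begin{lemma}\label{lem:iter}
There are $\lambda_0>0$ and $\tau_0\ge1$ with the following property. For each integer $i\ge0$, the values $\lambda_i=24^{-i}\lambda_0$ and $\tau_i=r^i\tau_0$ satisfy
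\begin{equation}
q_R(\lambda_i,\tau_i)<A/\tau_i\quad\text{for all sufficiently large }R .
\label{eq:iter}
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\lceil6\tau K/\kappa_*\rceil$. Choose $\tau_0$ so that, for each $\tau\ge\tau_0$, we have $4\le b\le7\tau K/\kappa_*$ and, for all large $R$,
\begin{equation}
\Delta\le\frac{\kappa_*}{4\tau^2},\qquad
D_k\le\frac{\pi^2t\rho_*}{3b^2}\quad(|k|\le\pi/b).
\label{eq:thermo}
\end{equation}
This is possible because $p_R\to p$, $\kappa<\kappa_*$, $\rho<\rho_*$, and $p_R$ is nondecreasing. We claim that for such $\tau$, for all large $R$, and for every $\lambda>0$,
\begin{equation}
q_R(\lambda,\tau)\ge A/\tau\quad\Longrightarrow\quad q_R(24\lambda,\tau)\ge rA/\tau .
\label{eq:step}
\end{equation}
By continuity and monotonicity we may lower $\lambda$ until $q=A/\tau$. Then $264K\le qb\le308K$. There are two cases.

If $d>q/352$, convexity gives $q_R(24\lambda,\tau)\ge24q+23d\ge rq$.

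If $d\le q/352$, then $88d\le q/4$. Equation~(\ref{eq:thermo}) gives $22\tau\Delta\le q/8$ and $44\tau D_k\le\pi^2q/108<q/8$. By Lemma~\ref{lem:G} and Eq.~(\ref{eq:sigma}),
\[
\lambda^2G(k)\ge\sigma-q/2\ge\sigma/2\qquad(|k|\le\pi/b).
\]
Lemma~\ref{lem:gain} applies, and its gain is $1/(2400b)\ge q/(739200K)>10^{-6}q/K$. This proves Eq.~(\ref{eq:step}).

Since $q_R(\lambda,\tau_0)\le\lambda\sup_{R'}q_{R'}(1,\tau_0)$ for $0\le\lambda\le1$, a small $\lambda_0$ satisfies Eq.~(\ref{eq:iter}) for $i=0$. If Eq.~(\ref{eq:iter}) holds for $i-1$, monotonicity in $\tau$ gives
\[
q_R(24\lambda_i,\tau_i)\le q_R(\lambda_{i-1},\tau_{i-1})<A/\tau_{i-1}=rA/\tau_i .
\]
By Eq.~(\ref{eq:step}) it then holds for $i$.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Bose-Hubbard Model}

For a pure or mixed state $\omega$ of $\ell$ consecutive sites, define the condensate density
\begin{equation}
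\rho_0(\omega)=\frac1{\ell^2}\sum_{x,y=1}^\ell\omega(a_x^\dagger a_y).
\end{equation}
For a whole cluster this is the quantity $n(0)$ computed in Ref.~\cite{gdp}. It controls the averaged order parameter, since $|\ell^{-1}\sum_x\omega(a_x)|^2\le\rho_0(\omega)$. Below, $C$ denotes constants that depend only on the parameters of the Hamiltonian.

\begin{theorem}\label{thm:main}
Let $t,U>0$, and let $\mu$ be any chemical potential with $\kappa(\mu)<\infty$. Put
\begin{equation}
\gamma=\frac{c}{1+\sqrt{t\rho\kappa}},\qquad c=10^{-9}.
\end{equation}
There is a constant $C$ such that, for all $\ell\ge1$ and $0\le\epsilon\le1$, every state with $\omega(H^{(\ell)})\le\ell[\epsilon-p(\mu)]$ satisfies
\begin{equation}
\rho_0(\omega)\le C\,(\epsilon+1/\ell)^\gamma .
\label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
We convert long-range order into a response to the field, as is done in a different way in Ref.~\cite{kt94}. Divide a ring into $R/\ell$ segments $I$ of length $\ell$, and let $\hat X_I=\sum_{x\in I}(a_x+a_x^\dagger)$. The operator
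\[
W=\prod_I\cosh\lambda\hat X_I
\]
equals $e^{-R\lambda^2/2}$ times an average of pulses with sources $\pm\lambda$. The matrix elements of each corresponding transfer operator are bounded in modulus by those of $\T(\lambda,\lambda)$. Hence $W\le\Lambda e^{\tau H}$ as quadratic forms. The logarithm is operator monotone, so
\begin{equation}
\sum_I\log\cosh\lambda\hat X_I\le Rq_R(\lambda,\tau)+\tau(H+Rp_R).
\label{eq:op}
\end{equation}

Average $\omega$ with its conjugate under $(-1)^N$, and place one copy on each segment. The averaging changes neither $\omega(H^{(\ell)})$ nor $\omega(|\hat X|)$, where $\hat X$ denotes $\hat X_I$ for one segment. It makes the expectation of the hopping between segments vanish. Evaluate Eq.~(\ref{eq:op}) in this product state at $(\lambda_i,\tau_i)$, use $\log\cosh y\ge|y|-\log2$, and let $R\to\infty$. Lemma~\ref{lem:iter} gives
\begin{equation}
\lambda_i\,\frac{\omega(|\hat X|)}\ell\le\frac A{\tau_i}+\tau_i\epsilon+\frac{\log2}\ell .
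\label{eq:first}
\end{equation}

Let $\delta=\epsilon+1/\ell$ and $\beta=1-\log24/\log r$. Then $\beta\ge10^{-8}/K$ and $\lambda_i\tau_i=\lambda_0\tau_0(\tau_i/\tau_0)^\beta$. Choose $i$ so that $\tau_i$ is within a constant factor of $\delta^{-1/2}$. Equation~(\ref{eq:first}) becomes
\[
\omega(|\hat X|)\le C\ell\,\delta^{\beta/2}.
\]

It remains to pass to the second moment. The operator $\hat X/\sqrt\ell$ is a quadrature of a single mode, so $\hat X^4\le C\ell^2(N+1)^2$. The repulsion gives
\[
N^2\le\ell\sum_xn_x^2\le C\ell\,(H^{(\ell)}+C\ell).
\]
Thus $\omega(\hat X^4)\le C\ell^4$, and H\"older's inequality yields
\[
\omega(\hat X^2)\le\omega(|\hat X|)^{2/3}\,\omega(\hat X^4)^{1/3}\le C\ell^2\delta^{\beta/3}.
\]
Conjugating $\omega$ by $i^N$ gives the same bound for the other quadrature $\hat Y$. Finally, $\hat X^2+\hat Y^2=4\sum_{x,y}a_x^\dagger a_y+2\ell$ and $\beta/3\ge\gamma$.
\end{proof}

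We now apply the theorem to exact ground states.

\begin{corollary}\label{cor:cluster}
Assume $\kappa(\mu)<\infty$.

(a) In a self-consistent ground state of the cluster (\ref{eq:cluster}), every window $I$ of $\ell\le L$ consecutive sites satisfies
\begin{equation}
\rho_0(I)\le C\ell^{-\gamma},\qquad
\frac1\ell\sum_{x\in I}\psi(x)\le C\ell^{-\gamma/2},
\end{equation}
uniformly in $L$ and in the position of $I$. For $\psi>0$, at most $CL^{1-\gamma/4}$ sites have $\psi(x)>L^{-\gamma/4}$.

(b) In a ground state with definite particle number on a ring of $R>2\ell$ sites, the correlation $\Gamma(x)=\langle a_0^\dagger a_x\rangle\ge0$ satisfies $\sum_{x=1}^\ell\Gamma(x)\le C\ell^{1-\gamma}$.
\end{corollary}

\begin{proof}
Let $\bar n=\max_x\langle n_x\rangle$. Self-consistency gives $\psi^2\le\bar n$. A ground state obeys $\langle a_x^\dagger[H^C,a_x]\rangle\ge0$. At a site of maximal density, this and the Cauchy-Schwarz inequality give
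\[
U\bar n(\bar n-1)\le U\langle n_x(n_x-1)\rangle\le(2t+|\mu|)\bar n .
\]
Hence $\bar n\le n_*=1+(2t+|\mu|)/U$. The same bound holds on a ring.

Replace the state in $I$ by a ground state of $H^{(\ell)}$ with definite particle number, keeping the reduced state outside $I$. Two terms couple $I$ to the rest of the system or to the mean field. They have zero expectation after the replacement, and a total of at most $4tn_*$ in modulus before it. By the variational principle, the original energy in $I$ exceeds the lowest eigenvalue of $H^{(\ell)}$ by at most $4tn_*$. That eigenvalue is at most $-\ell p+2tn_*$, as one sees by restricting the translation-invariant ground state of a large ring to $\ell$ sites.

Theorem~\ref{thm:main} therefore applies with $\epsilon=6tn_*/\ell$. The finitely many $\ell$ with $\epsilon>1$ are covered by $\rho_0\le n_*$. For $\psi>0$ all $\psi(x)$ are positive by the Perron-Frobenius theorem, so the count of sites follows from Markov's inequality. For (b), take a window of length $2\ell$ and use $\Gamma\ge0$ and translation invariance.
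\end{proof}

The exact solution of the cluster problem thus has no plateau when the compressibility is finite. Theorem~\ref{thm:main} also applies to approximate states, including matrix product states with an occupation cutoff. A plateau of height $\psi_0$ in a long chain requires an excess energy of at least $(\psi_0^2/C)^{1/\gamma}-1/L$ per site. A plateau that persists as $L\to\infty$ must disappear as the energy error is reduced to zero.

Luttinger liquid theory predicts $\rho_0\propto\ell^{-1/(2K_{\rm L})}$~\cite{haldane}, with $K_{\rm L}\simeq\pi\sqrt{2t\rho\kappa}$ at weak coupling. In that regime our exponent has the predicted dependence on $t$, $\rho$ and $\kappa$, although the constant $c$ is far too small.

\subsection{Hard-core Extended Bose-Hubbard Model}

The second model studied in Ref.~\cite{gdp} has $n_x\le1$ and
\begin{equation}
H_\mu=-t\sum_x\bigl(a_{x+1}^\dagger a_x+a_x^\dagger a_{x+1}\bigr)
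+V\sum_xn_xn_{x+1}-\mu N .
\label{eq:hc}
\end{equation}
On the line $\mu=V$, its superfluid phase ends in a density wave at $V=2t$.

\begin{theorem}\label{thm:hc}
Theorem~\ref{thm:main} holds for Eq.~(\ref{eq:hc}) whenever $|V|\le2t$ and $\kappa(\mu)<\infty$. The window bounds of Corollary~\ref{cor:cluster}(a) then hold for any bounded boundary terms. The compressibility is finite on the whole segment $\mu=V$, $0\le V\le2t$.
\end{theorem}

\begin{proof}
Regard the hard-core space as a subspace of Fock space, with projection $\Pi$. Extend $e^{-\tau H}$ by zero on its complement, and keep the bosonic pulses (\ref{eq:pulse}). The transfer operator then acts on the hard-core subspace, where all its matrix elements are positive. In Sec.~\ref{sec:method}, only the stability of $e^{-\tau H/2}$ needs a new argument.

At one site, $\Pi$ has the stable symbol $(\xi')^{D-1}(\xi'+D\xi)$. Write $H$ as a multiple of $N$, a constant, and a sum of bond terms
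\[
h=-t(a_1^\dagger a_2+a_2^\dagger a_1)+V(n_1-\tfrac12)(n_2-\tfrac12).
\]
For $s>0$, the symbol of $e^{-sh}$ on polynomials of degree at most one in each variable is the quadratic form
\[
w_1(\xi_1\xi_2+\xi_1'\xi_2')+w_2(\xi_1\xi_1'+\xi_2\xi_2')+w_3(\xi_1\xi_2'+\xi_2\xi_1'),
\]
where $w_1=e^{-sV/4}$, $w_2=e^{sV/4}\sinh st$ and $w_3=e^{sV/4}\cosh st$. Up to a factor $\frac12$, its eigenvalues are $w_1+w_2+w_3$ and the three numbers $w_i-w_j-w_k$. The last three are nonpositive when $|V|\le2t$.

Such a form is stable. It is positive on vectors with positive entries, so a zero $\xi^{\rm re}+i\xi^{\rm im}$ with all entries of $\xi^{\rm im}$ positive would give two orthogonal vectors on which the form is positive. That is impossible with only one positive eigenvalue. This is the familiar Lee-Yang range of the XXZ model~\cite{suzuki}. The Trotter formula now gives Lemma~\ref{lem:ly}, and Lemmas~\ref{lem:G}--\ref{lem:iter} follow unchanged.

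In the proof of Theorem~\ref{thm:main}, use $\Pi(\log W)\Pi\le\log(\Pi W\Pi)$ on the hard-core subspace. The interaction between segments adds at most $2t\tau_i/\ell$ to Eq.~(\ref{eq:first}), and $N\le\ell$ bounds the fourth moment. The energy of a window is again $-\ell p+O(1)$, because all local terms are bounded.

It remains to bound $\kappa$ at $\mu=V$. For $V=0$ the model consists of free fermions, and $\kappa=1/(2\pi t)$. For $V>0$ we use Gaussian domination~\cite{dls,kls}. With $S^z_x=n_x-\frac12$, it states that on an even ring the ground-state energy of
\[
-2t\sum_x(S^x_xS^x_{x+1}+S^y_xS^y_{x+1})+\frac V2\sum_x(S^z_x+S^z_{x+1}-\theta)^2
\]
is smallest at $\theta=0$. Taking $\theta=\nu/(2V)$ gives
\[
p(V+\nu)\le p(V)+\frac\nu2+\frac{\nu^2}{8V},
\]
so $\kappa\le1/(4V)$.
\end{proof}

The averaged order parameter and the condensate density of the exact cluster therefore tend to zero throughout $0\le V\le2t$, including the transition point. The jump from a positive value reported in Ref.~\cite{gdp} cannot be a property of the exact ground state.

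The hypothesis on $\kappa$ cannot be dropped from Theorem~\ref{thm:hc}. At $\mu=V=-2t$ the model is the Heisenberg ferromagnet. There $\kappa=\infty$, and a product state with $\langle a_x\rangle=\frac12$ is a ground state.

\section{Conclusions}
\label{sec:concl}

We have proved a power-law upper bound on the condensate density of the Bose-Hubbard chain at zero temperature. It holds for every repulsion and almost every chemical potential, and it extends to all states of low energy. For the CMFT+DMRG method, it shows that the exact averaged order parameter vanishes in a long cluster even in the superfluid phase. A numerical plateau must be extrapolated in the bond dimension as well as in the length.

The result has three limitations. It bounds averages over windows, and hence all but a vanishing fraction of sites, rather than the single central site. The constant $c$ is too small for quantitative use, and we do not obtain the Luttinger exponent itself. Finally, the theorem says nothing on the set of measure zero where $\kappa=\infty$. For the soft-core chain this set is expected to contain only the edges of the insulating regions, but we have not proved that.

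\end{document}
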